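\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kb}{\bar\kappa}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\mt}{\mapsto}

\title{The module structure of $tmf_*(\mathbb{R}P^2\wedge\mathbb{C}P^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how each of the eight $v_1$-self maps of $\mathbb{R}P^2\wedge\mathbb{C}P^2$ acts on its $2$-primary $tmf$-homology, together with the action of $\eta$, $\nu$, $\epsilon$, $\kb$, $c_4$ and $\Delta^8$. This settles the two $v_1$-extensions left open by Beaudry, Bobkova, Pham and Xu, and replaces extensions in the elliptic spectral sequence by exact relations among homotopy classes. The fourth power of every $v_1$-self map acts as $c_4$ and annihilates all $v_1$-power torsion.
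\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $V(0)$ be the mod $2$ Moore spectrum and $C_\eta$ the cofiber of $\eta$. The spectrum
\[Y=V(0)\wedge C_\eta\simeq\Sigma^{-3}\mathbb{R}P^2\wedge\mathbb{C}P^2\]
has eight $v_1$-self maps $v\colon\Sigma^2Y\to Y$, whose cofibers are the four type $2$ complexes $A_1[ij]$ of Davis and Mahowald \cite{DM}. The action of these maps on $tmf_*Y$ links $tmf_*A_1$ to $tmf_*$. It is one of the inputs to the construction of new periodic families in the stable stems in \cite{BBQ}.

Beaudry, Bobkova, Pham and Xu \cite{BBPX} computed the elliptic spectral sequence for $tmf\wedge Y$ and studied its exotic extensions. Their main theorem leaves two things open. First, two $v_1$-extensions are undecided; see Remark 6.42 of the journal version, and the discussion in \cite[\S2]{BBQ}. Second, an exotic extension describes a product only up to higher filtration, so the extensions do not determine the module structure. We address both points.

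As in \cite{BBPX}, $a[n,s]$ denotes the class in stem $n$ and filtration $s$; for $s=0$ it is the monomial with the highest power of $\Delta$. A self map has \emph{type I} if its cofiber is $A_1[01]$ or $A_1[10]$, and \emph{type II} otherwise.

\begin{theorem}\label{main}
Let $v$ be any $v_1$-self map of $Y$.
\begin{enumerate}
\item The group $tmf_*Y$ has an $\F[\Delta^8]$-basis on which $v$, $\eta$, $\nu$ and $\kb$ act by the formulas of Theorem~\ref{structure}, and $\epsilon$ acts as zero. The formulas depend only on the type of $v$. The eight self maps give exactly two isomorphism classes of modules over $\F[v,\eta,\nu,\kb,\Delta^8]$.
\item The map $v^4$ acts as multiplication by $c_4$. It annihilates the $v_1$-power torsion, and $v^3$ does not.
\item The two undecided exotic extensions are
\[v_1a[116,2]=\kb^2a[78,0],\qquad v_1a[131,3]=\kb^2a[93,3].\]
\item There are exotic $\nu$-extensions from $a[31,1]$, $a[36,2]$, $a[134,2]$, $a[139,3]$ and $a[150,0]$ to $a[34,6]$, $a[39,7]$, $a[137,17]$, $a[142,18]$ and $a[153,15]$, respectively.
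\end{enumerate}
\end{theorem}

\begin{remark}
Part (4) corrects \S6.4 of the March 2021 arXiv version of \cite{BBPX}. There the first four products are asserted to vanish, and the fifth is not listed. We show that all five are forced by the differentials of that paper. We have not compared this point with the journal version.
\end{remark}

\begin{remark}
Theorem~\ref{main} falls short of the full $tmf_*$-module structure. We do not determine the action of the other ring generators of $tmf_*$, such as $\kappa$.
\end{remark}

\subsection{Methods and comparison with existing work}
From \cite{BBPX} we take the $E_2$- and $E_\infty$-pages, the relation $2\,tmf_*Y=0$, and a duality on the $v_1$-power torsion. Using this duality to find extensions is their idea. Their $v_1$-extensions mostly rest on Pham's computation of $tmf_*A_1$ \cite{Pham}. We quote only one of them, to match a parameter with the type of $v$. All their other $v_1$-, $\eta$- and $\nu$-extensions are derived again here.

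Our main tool is the spectrum $W=tmf\wedge Y\wedge C_\nu$. The differential $d_5(\Delta)=\kb\nu$ gives a map $\Sigma^{20}W\to tmf\wedge Y$ that behaves like multiplication by $\Delta$. This is a filtered form of Moss's theorem \cite{Moss}, and related arguments for $tmf$ itself appear in \cite{IKLRZ,CDN}. The classical Adams $E_2$-page of $W$ is a polynomial ring on three generators. Duality and the map above reduce the undecided extensions to stems $17$ and $22$ of $W$, where they can be settled by hand.

\subsection{Organization of the paper}
Section~\ref{secback} collects the inputs and constructs the map out of $W$. Section~\ref{secgen} fixes a basis and states the module structure. Section~\ref{secv} computes the action of $v$, and Section~\ref{secrest} that of $\nu$, $\eta$, $\epsilon$ and $c_4$.

\section{Background}\label{secback}
All spectra are $2$-complete. Section numbers in \cite{BBPX} refer to the arXiv version. We use the cofiber sequences
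\[S^0\xrightarrow{j}V(0)\xrightarrow{q}S^1,\qquad V(0)\xrightarrow{i}Y\xrightarrow{p}\Sigma^2V(0).\]
Put $N=tmf\wedge Y$ and $M=\pi_*N$. Let $\Gamma\subset M$ be the subgroup of positive filtration in the elliptic spectral sequence. Standard facts about $\pi_*tmf$ and its spectral sequences are taken from \cite{Bauer,BR}.

\subsection{The elliptic spectral sequence}
Part (c) below records the outcome of the differentials of \cite[\S\S6.1--6.3]{BBPX}.

\begin{theorem}[{\cite[\S\S5--6]{BBPX}}]\label{input}
We have $2M=0$, and the elliptic spectral sequence of $N$ is as follows.
\begin{enumerate}
\item[(a)] In filtration $0$, the $E_2$-page is $\F[v_1,\Delta]a_0$, and it comes from $V(0)$. In filtrations $1$, $2$, $3$ it is free over $\F[\Delta]$ on classes $a_r$ in stem $r$, where $r$ runs through
\[\{3,5,7,9,15\},\quad\{6,8,12,14,18,20\},\quad\{11,17,19,21,23\},\]
respectively. We write $a_{24m+r}=\Delta^ma_r$ for these $r$. The map $\kb\colon E_2^s\to E_2^{s+4}$ is bijective for $s>0$. For $s=0$ it is onto, with kernel the multiples of $v_1^4a_0$.
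\item[(b)] For $0<r<24$, the non-zero products $v_1a_r$ are
\[a_5\mt a_7\mt a_9,\quad a_{12}\mt a_{14},\quad a_{17}\mt a_{19}\mt a_{21}.\]
We have $\nu v_1=0$, and the non-zero products $\nu a_r$, for $0\le r<24$, are
\begin{gather*}
a_0\mt a_3\mt a_6,\qquad a_5\mt a_8\mt a_{11},\\
a_{15}\mt a_{18}\mt a_{21},\qquad a_{20}\mt a_{23}\mt\kb v_1^3a_0.
\end{gather*}
Also $\eta a_5=a_6$, $\eta a_{20}=a_{21}$ and $p_*a_5=j\nu$.
\item[(c)] The differential $d_3$ is zero. In filtration $0$, the $E_\infty$-page is free over $\F[v_1,\Delta^8]$ on the following multiples of $a_0$:
\[\begin{array}{cccccccc}
y_0&y_{26}&y_{52}&y_{78}&y_{98}&y_{124}&y_{150}&y_{176}\\ \hline
1&\Delta v_1&\Delta^2v_1^2&\Delta^3v_1^3&\Delta^4v_1&\Delta^5v_1^2&\Delta^6v_1^3&\Delta^7v_1^4
\end{array}\]
Put $y_{n+2}=v_1y_n$ for $n=0,2,26,28,98,124$. Put $x_n=a_n$ and $w_n=a_n$, except that $w_{48m+26}=\kb\Delta^{2m}v_1^3a_0$. In positive filtration, $E_\infty$ is free over $\F[\Delta^8]$ on the classes $\kb^lg$ of positive filtration with $g$ in Table~\ref{tab} and $0\le l<\ell(g)$. Moreover, $\kb^{\ell(g)}g=0$.
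\end{enumerate}
\end{theorem}

\begin{table}[h]
\[\begin{array}{c|l}
\ell(g)&g\\ \hline
6&x_5,\ x_{68}\\
5&y_0,\ y_{26},\ y_{52},\ y_{78},\ x_{31},\ x_{36},\ x_{57},\ x_{62}\\
4&x_{15},\ x_{30},\ x_{41},\ x_{67},\ x_{83},\ x_{93}\\
3&y_2,\ y_4,\ y_{28},\ y_{30},\ y_{98},\ y_{100},\ y_{124},\ y_{126},\ x_{17},\ x_{20},\ x_{113},\ x_{116}\\
2&x_7,\ x_9,\ x_{12},\ x_{14},\ x_{19},\ x_{33},\ x_{35},\ x_{38},\ x_{43},\ x_{45},\\
 &x_{103},\ x_{105},\ x_{108},\ x_{110},\ x_{115},\ x_{129},\ x_{131},\ x_{134},\ x_{139},\ x_{141}\\
1&w_{48m+r}\quad(0\le m\le3,\ r=3,6,8,11,18,21,23,26)
\end{array}\]
\caption{The $\kb$-families. The subscript is the stem.}\label{tab}
\end{table}

In particular, $\Gamma$ is the $v_1$-power torsion, and also the $c_4$-power torsion.

\subsection{Self-maps and duality}
We recall the following from \cite{DM}, \cite[\S2.6]{BBPX} and \cite[Introduction]{Pham}. Each of the eight maps $v$ has classical Adams filtration $1$ and acts as $v_1$ on the elliptic $E_2$-page. Four of them have each type. Under $DY\simeq\Sigma^{-3}Y$, the Spanier--Whitehead dual $Dv$ is a $v_1$-self map of the same type as $v$.

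By \cite[\S2.3]{BBPX}, there are perfect pairings
\[\langle-,-\rangle\colon\Gamma_n\times\Gamma_{173-n}\to\Z/2\]
for which multiplication by any element of $tmf_*$ is self-adjoint. They are obtained from the equivalence $I_{\mathbb{Q}/\Z}(tmf/(2^\infty,c_4^\infty,\Delta^\infty))\simeq\Sigma^{20}tmf$ through exact sequences that are natural for self maps of $Y$. Hence
\[\langle vz,z'\rangle=\langle z,Dv\,z'\rangle.\]
When a formula has been proved for all eight maps, we may therefore use it for $Dv$. We also use constantly that $\langle\kb^lz,z'\rangle=0$ if $\kb^lz'=0$.

\subsection{Multiplication by $\Delta$}
For a connective spectrum $X$ with even $MU$-homology, let $X_\star=\mathrm{Tot}\,\tau_{\ge2\star}(X\wedge MU^{\wedge\bullet+1})$ be the filtered spectrum of \cite{GIKR}. We index its homotopy groups $\pi_{n,s}X_\star$ by stem and filtration, so that the structure map is $\tau\colon\pi_{n,s+2}\to\pi_{n,s}$. The group $\pi_{n,s}X_\star$ maps onto the part of $\pi_nX$ of Adams--Novikov filtration at least $s$. The homotopy of $X_\star/\tau$ is the $E_2$-page, and the $\tau$-Bockstein spectral sequence is the Adams--Novikov spectral sequence. For $X=tmf$ or $N$, this is the elliptic spectral sequence \cite{Mathew}. The quotient $tmf_\star/\tau^2$ is a ring acting on $N_\star/\tau^2$, and the action commutes with $v$; see \cite{BHS}.

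\begin{lemma}\label{inj}
Let $X=tmf$ or $N$. If no differential originates in stem $n+1$ and filtration at most $s-3$, then $\pi_{n,s}X_\star\to\pi_nX$ is injective.
\end{lemma}
\begin{proof}
The kernel of $\tau$ on $\pi_{n,\sigma}X_\star$ is the image of the connecting map from $\pi_{n+1,\sigma-3}(X_\star/\tau)$. This map vanishes on permanent cycles. So $\tau$ is injective on $\pi_{n,\sigma}$ for all $\sigma\le s$.
\end{proof}

Let $C_{\nu\star}$ be the filtered cofiber of $\nu\in\pi_{3,1}S_\star$.

\begin{lemma}\label{K}
There is a class $\tilde\Delta\in\pi_{24,0}(tmf_\star/\tau^2)$ reducing to an odd multiple of $\Delta$. There is also a map $K\colon\Sigma^{20,0}C_{\nu\star}\to tmf_\star$ which is $\tau^2\kb$ on the bottom cell and which, modulo $\tau^2$, is the projection to the top cell followed by $\tilde\Delta$.
\end{lemma}
\begin{proof}
Since $\pi_{23}tmf=0$, Lemma~\ref{inj} gives $\tau^2\kb\nu=0$ in $\pi_{23,1}tmf_\star$. Hence $\kb\nu=\delta\tilde\Delta$ for some $\tilde\Delta$, where $\delta$ is the connecting map for $\tau^2$. The reduction of $\tilde\Delta$ is a linear combination of $\Delta$ and $c_4^3$ whose $d_5$ is $\kb\nu$. As $c_4^3$ is a permanent cycle and $d_5(\Delta)=\kb\nu\ne0$, the coefficient of $\Delta$ is odd. We remove the other term by subtracting a multiple of a lift of $c_4^3$. The equation $\delta\tilde\Delta=\kb\nu$ is a commutative square between the cofiber sequences of $\nu$ and of $\tau^2$. Completing it to a map of cofiber sequences gives $K$.
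\end{proof}

For $W=N\wedge C_\nu$ there are exact sequences
\begin{equation}\label{les}
0\to M_n/\nu M_{n-3}\xrightarrow{\iota}\pi_nW\to\ker(\nu|M_{n-4})\to0.
\end{equation}
Using the action of $tmf$ on $N$, we obtain maps $K\colon\pi_nW\to M_{n+20}$ which commute with $v$ and satisfy $K\iota=\kb$.

\begin{proposition}\label{crit}
Let $z\in M_n$ be detected by $\bar z$. Suppose that $\bar z$ has filtration at most $1$, or that $\bar z=\Delta^ma_r$ with $r\in\{6,12,14,17,19\}$. If $\nu z=0$, then $\Delta\bar z$ is non-zero in $E_\infty$, and $z$ has a lift $\hat z\in\pi_{n+4}W$ such that $\Delta\bar z$ detects $K\hat z$.
\end{proposition}
\begin{proof}
Let $s$ be the filtration of $\bar z$. We claim that no differential originates in stem $n+4$ and filtration at most $s-2$. This is vacuous for $s\le1$. If $s=2$, then $n+4\equiv10,16,18\pmod{24}$, and the monomials of filtration $0$ in these stems are multiples of $v_1^5$, hence permanent cycles. If $s=3$, then $n+4\equiv21,23\pmod{24}$, and $E_2$ vanishes in filtrations $0$ and $1$.

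Lift $z$ to $\tilde z\in\pi_{n,s}N_\star$. Then $\nu\tilde z=0$ by Lemma~\ref{inj}, so $\tilde z$ lifts to a class $\hat z$ in $N_\star\wedge C_{\nu\star}$. By Lemma~\ref{K}, $K\hat z\in\pi_{n+24,s}N_\star$ reduces to $\Delta\bar z$ modulo $\tau$. This class is not a boundary, since $s\le3$ and $d_3=0$.
\end{proof}

\section{$tmf_*Y$: Generators and relations}\label{secgen}
Fix $v$. From now on, $x_n$, $y_n$ and $w_n$ denote homotopy classes detected by the classes with those names.

\begin{lemma}\label{basis}
These classes can be chosen so that $\kb^{\ell(g)}g=0$ for every $g$ in Table~\ref{tab}, and $y_{n+2}=vy_n$ for $n=0,2,26,28,98,124$.
\end{lemma}
\begin{proof}
Let $F^s$ denote the filtration of $M$. Since $E_\infty^{s+4}=\kb E_\infty^s$ for all $s\ge0$ and the filtration is finite, $F^{s+4}=\kb F^s$. If $g$ has filtration $s$, then $\kb^{\ell(g)}g\in\kb^{\ell(g)}F^{s+1}$, so we can correct $g$ by an element of $F^{s+1}$. Now define the six classes $y_{n+2}$ as $vy_n$. The groups $\Gamma_{62}$ and $\Gamma_{88}$ have nothing in filtration $12$ or above, so $\kb^3y_2=\kb^3y_{28}=0$. The other four relations follow by multiplying by $v$.
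\end{proof}

We obtain an $\F[\Delta^8]$-basis of $M$. It consists of the $v^my_n$, for the eight generators $y_n$ of Theorem~\ref{input}(c), and the classes $\kb^lg\in\Gamma$ with $l<\ell(g)$. Table~\ref{tab} shows that $\dim\Gamma_n\le2$. It also shows the following, for $0\le n<192$.
\begin{equation}\label{socle}
\text{If $n\ne153$, at most one non-zero element of $\Gamma_n$ is killed by $\kb$.}
\end{equation}
The only $x_n$ or $w_n$ not uniquely determined by Lemma~\ref{basis} are $x_{57}$, $x_{68}$, $x_{105}$, $x_{113}$ and $x_{116}$. We set $x_{105}=vx_{103}$. The classes $x_{68}$, $x_{113}$ and $y_{150}$ are adjusted in Propositions~\ref{type} and~\ref{nu}, in a way that does not affect earlier formulas.

\begin{theorem}\label{structure}
Let $t=1$ if $v$ has type I and $t=0$ otherwise. The basis can be chosen so that the following hold.
\begin{enumerate}
\item In addition to $\kb^{\ell(g)}g=0$, we have
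\begin{gather*}
\kb vy_4=w_{26},\qquad \kb vy_{52}=w_{74},\qquad\kb y_{150}=w_{170},\\
\kb vy_{100}=w_{122}+\kb^3x_{62},\qquad\kb vy_{126}=\kb^4x_{68}.
\end{gather*}
All other $v^my_n$ outside Table~\ref{tab} are killed by $\kb$.
\item The map $v$ acts as follows, and kills all other $x_n$ and $w_n$.
\[\begin{array}{ll}
x_5\mt x_7\mt x_9\mt w_{11}&x_{68}\mt t\kb^2x_{30}\\
x_{12}\mt x_{14}&x_{83}\mt t\kb^4x_5\\
x_{15}\mt x_{17}\mt x_{19}\mt w_{21}&x_{103}\mt x_{105}\mt w_{107}+\kb^2x_{67}\\
x_{30}\mt\kb x_{12}&x_{108}\mt x_{110}\mt\kb^3y_{52}\\
x_{31}\mt x_{33}\mt x_{35}&x_{113}\mt x_{115}\mt w_{117}+\kb^3x_{57}\\
x_{36}\mt x_{38}\mt\kb x_{20}&x_{116}\mt\kb^2y_{78}\\
x_{41}\mt x_{43}\mt x_{45}&x_{129}\mt x_{131}\mt\kb^2x_{93}\\
x_{57}\mt w_{59}&x_{134}\mt\kb x_{116}\\
x_{67}\mt w_{69}&x_{139}\mt x_{141}\mt\kb^3x_{83}
\end{array}\]
\[\begin{array}{lll}
w_{51}\mt\kb x_{33}&w_{56}\mt\kb x_{38}&w_{66}\mt\kb^2y_{28}\\
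w_{99}\mt\kb^3x_{41}&w_{104}\mt\kb^4y_{26}&w_{114}\mt\kb^4x_{36}\\
w_{147}\mt\kb x_{129}&w_{152}\mt\kb x_{134}&w_{162}\mt\kb^2y_{124}
\end{array}\]
\item Multiplication by $\nu$ is as follows, and kills all other basis elements.
\[\begin{array}{ll}
y_0\mt w_3\mt w_6&w_{99}\mt w_{102}\mt\kb^5x_5\\
x_5\mt w_8\mt w_{11}&w_{104}\mt w_{107}\\
x_{15}\mt w_{18}\mt w_{21}&w_{114}\mt w_{117}\\
x_{20}\mt w_{23}\mt w_{26}&x_{116}\mt w_{119}\mt w_{122}\\
w_{51}\mt w_{54}\mt\kb^2x_{17}&w_{147}\mt w_{150}\mt\kb^2x_{113}\\
w_{56}\mt w_{59}&w_{152}\mt w_{155}\mt\kb^4y_{78}\\
w_{66}\mt w_{69}&w_{162}\mt w_{165}\mt\kb^5x_{68}\\
x_{68}\mt w_{71}\mt w_{74}&w_{167}\mt w_{170}
\end{array}\]
\[\begin{array}{llll}
y_{26}\mt\kb x_9&x_{31}\mt\kb x_{14}&x_{36}\mt\kb x_{19}&x_{41}\mt\kb^2y_4\\
y_{52}\mt\kb x_{35}&x_{57}\mt\kb^2x_{20}&x_{62}\mt\kb x_{45}&x_{67}\mt\kb^2y_{30}\\
y_{98}\mt\kb^3x_{41}&x_{103}\mt\kb^4y_{26}&x_{108}\mt\kb^4x_{31}&x_{113}\mt\kb^4x_{36}\\
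y_{124}\mt\kb^3x_{67}&x_{129}\mt\kb^4y_{52}&x_{134}\mt\kb^4x_{57}&x_{139}\mt\kb^4x_{62}\\
y_{150}\mt\kb^3x_{93}
\end{array}\]
\item Multiplication by $\eta$ is as follows, and kills all other basis elements.
\[\begin{array}{llll}
x_5\mt w_6&x_{20}\mt w_{21}&x_{68}\mt w_{69}&x_{116}\mt w_{117}\\
w_{167}\mt\kb^5x_{68}&w_{152}\mt\kb^2x_{113}&w_{104}\mt\kb^5x_5&w_{56}\mt\kb^2x_{17}
\end{array}\]
\end{enumerate}
\end{theorem}

\section{$tmf_*Y$: The $v_1$-multiplications}\label{secv}
This section proves parts (1) and (2) of Theorem~\ref{structure}. To say that a product is \emph{as stated} means that it has the value given there.

\subsection{Products forced by the $E_2$-page and duality}

\begin{lemma}\label{easy}
Part (1) holds, except possibly for $\kb vy_{100}$ and $\kb vy_{126}$. The product $vx_n$ is as stated for
\[n=5,7,12,14,17,19,31,36,41,43,45,62,67,93,103,108,113,139.\]
The nine displayed products $vw_n$ are either zero or as stated, and $v$ kills the other $w_n$.
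\end{lemma}
\begin{proof}
For $n=14,45,62,93$ we have $\Gamma_{n+2}=0$, and $n=103$ is a definition. For the other listed $n$, the product $vx_n$ is non-zero on the $E_2$-page and is killed by $\kb^{\ell(x_n)}$. These two properties determine it.

The class $vw_n$ is killed by $\kb$ and has higher filtration than $w_n$. Table~\ref{tab} leaves room for such an element only in the nine displayed cases, and \eqref{socle} identifies it.

The products $\kb vy_4$, $\kb vy_{52}$ and $\kb y_{150}$ are visible on the $E_2$-page and lie in groups of order $2$. Hence $\kb v^2y_4=vw_{26}=0$ and $\kb v^2y_{52}=vw_{74}=0$. The classes $\kb vy_{30}$, $\kb vy_{78}$, $\kb v^2y_{100}$, $\kb v^2y_{126}$, $\kb vy_{150}$ and $\kb y_{176}$ lie in stems where $F^4=0$. The remaining products in (1) are $v$-multiples of these.
\end{proof}

\begin{lemma}\label{dual}
The value of $v$ is as stated on
\[x_{38},\ x_{110},\ x_{129},\ x_{134},\ w_{99},\ w_{104},\ w_{147},\ w_{152},\ \kb y_{126}.\]
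\end{lemma}
\begin{proof}
Each of these classes generates its group $\Gamma_n\cong\Z/2$. By Lemma~\ref{easy}, $Dv$ is non-zero on $\Gamma_{171-n}$, namely on
\[\kb x_{113},\ \kb x_{41},\ \kb^2y_2,\ \kb x_{17},\ \kb y_{52},\ x_{67},\ \kb y_4,\ x_{19},\ \kb x_5,\]
respectively. So the products are non-zero. All target groups have order $2$ except $\Gamma_{40}$, where $\kb x_{20}$ is the only non-zero element killed by $\kb^2$.
\end{proof}

The next proof is a variant of the argument for $v_1a[105,1]$ in \cite[\S6.4]{BBPX}.

\begin{lemma}\label{nine}
If $\Delta^ma_9$ detects $z$, then $\Delta^ma_{11}$ detects $vz$. The value of $v$ is as stated on $x_9$, $x_{33}$, $x_{57}$, $w_{114}$ and $w_{162}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{input}(a) and the vanishing of $d_3$, the groups $\pi_{24m+9,1}$ and $\pi_{24m+11,1}$ of $N_\star/\tau^2$ have order $2$. They are generated by $\tilde\Delta^m\tilde a$ and $\tau\Delta^ma_{11}$, where $\tilde a$ lifts $a_9$. Write $v\tilde a=\lambda\tau a_{11}$ with $\lambda\in\F$. Then $v\tilde\Delta^m\tilde a=\lambda\tau\Delta^ma_{11}$ for all $m$. Thus $vz$ lies in $F^3$ and has image $\lambda\Delta^ma_{11}$ in $F^3/F^4$. Since $vx_{129}=x_{131}$, we have $\lambda=1$.

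This gives $vx_9$ and $vx_{57}$, and also $vx_{33}$ because $\kb^2x_{33}=0$. The products $vw_{162}$ and $vw_{114}$ are non-zero by duality with $vx_9$ and $vx_{57}$.
\end{proof}

\begin{lemma}\label{sums}
In each row of the following table, $vz=w+b$, $vw'\ne0$ and $\langle w,w'\rangle=1$.
\[\begin{array}{c|cc|cc|c}
z&w&b&w'&b'&Dv\,b'\\ \hline
\kb y_{100}&w_{122}&\kb^3x_{62}&w_{51}&\kb x_{31}&\kb x_{33}\\
x_{115}&w_{117}&\kb^3x_{57}&w_{56}&\kb x_{36}&\kb x_{38}\\
x_{105}&w_{107}&\kb^2x_{67}&w_{66}&\kb^2y_{26}&\kb^2y_{28}
\end{array}\]
\end{lemma}
\begin{proof}
The pairs $w,b$ and $w',b'$ are bases of groups in dual stems. The classes $w,w'$ are killed by $\kb$, and $b,b'$ are divisible by $\kb$. Hence $\langle w,b'\rangle=\langle b,w'\rangle=0$, and so $\langle w,w'\rangle=\langle b,b'\rangle=1$.

We have $vz=w+\lambda b$ for some $\lambda$, by the $E_2$-page in the first two rows and by Lemma~\ref{nine} in the third. Thus $\langle z,Dv\,w'\rangle=1$. As $v$ is arbitrary, $w'$ is not killed by any of the eight maps. Finally, $\lambda=\langle z,Dv\,b'\rangle$. In the first two rows this is a pairing of non-zero elements in groups of order $2$. In the third it equals $1$ because the other basis element $\kb^5x_5$ of $\Gamma_{105}$ is orthogonal to $\kb^2y_{28}$.
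\end{proof}

\subsection{The classical Adams spectral sequence of $W$}
We write AF for the classical Adams filtration.

\begin{lemma}\label{adams}
The Adams $E_2$-page of $W$ is $\F[h_{20},h_{21},h_{30}]$, with generators in filtration $1$ and stems $2$, $5$, $6$.
\begin{enumerate}
\item Every element of $\pi_nW$ has AF at least $n/6$. Boundaries in stem $n$ have filtration at least $2+(n+1)/6$.
\item On this page, $\kb$ acts as $h_{21}^4$, and $v\cdot h_{21}^m=h_{20}h_{21}^m$ for all $m\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homologies of $V(0)$, $C_\eta$ and $C_\nu$ are the subcomodules of $A(2)_*$ spanned by $\{1,\xi_1\}$, $\{1,\xi_1^2\}$ and $\{1,\xi_1^4\}$. Multiplication identifies their tensor product with $\F[\xi_1]/(\xi_1^8)=A(2)_*\square_B\F$, where
\[B=A(2)_*/(\xi_1)=\F[\xi_2,\xi_3]/(\xi_2^4,\xi_3^2).\]
Both generators of $B$ are primitive. By change of rings, the $E_2$-page is $\Ext_B(\F,\F)=\F[h_{20},h_{21},h_{30}]$. This implies (1).

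The ring $\Ext_{A(2)}(\F,\F)$ acts through restriction. It contains classes $\beta$ and $g$ in stems $15$ and $20$ and filtrations $3$ and $4$, where $g$ detects $\kb$ and $\beta^4=g^3$ \cite{SI,BR}. The class $g$ has May representative $h_{21}^4$, so it restricts non-trivially. The only monomial in the bidegree of $\beta$ is $h_{21}^3$. Hence $\beta$ and $g$ restrict to $h_{21}^3$ and $h_{21}^4$.

Since $\iota(vy_0)\ne0$ and $h_{20}$ is the only monomial in stem $2$, we have $v\cdot1=h_{20}$. Linearity over $\beta$ and $g$ gives the formula for $v\cdot h_{21}^m$ when $m\ge6$. It follows for all $m$ because $g$ acts injectively.
\end{proof}

\begin{proposition}\label{key}
We have $vx_{30}=\kb x_{12}$, $vx_{15}=x_{17}$, $vx_{35}=0$ and $vx_{20}=0$.
\end{proposition}
\begin{proof}
By Theorem~\ref{input}, $\nu$ kills $y_2$, $w_6$, $x_7$ and $x_{12}$, as there are no possible exotic targets. Let $\hat y\in\pi_6W$ lift $y_2$. Proposition~\ref{crit} gives lifts $\hat w_6$, $\hat x_7$, $\hat x_{12}$ in stems $10$, $11$, $16$ with
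\[K\hat w_6=x_{30},\qquad K\hat x_7=x_{31},\qquad K\hat x_{12}=x_{36}.\]
By Lemma~\ref{adams}(1), $\hat y$, $\hat x_7$ and $\hat x_{12}$ have AF at least $1$, $2$ and $3$. Recall that $\kb v^4y_0=0$.

\emph{Stem 12.} By \eqref{les}, $\pi_{10}W$ has order $8$ and is generated by $\iota(v^5y_0)$, $v^2\hat y$ and $\hat w_6$. The first two have AF at least $3$. The monomials in stem $10$ are $h_{21}^2$, $h_{20}^2h_{30}$ and $h_{20}^5$, so $h_{21}^2$ detects $\hat w_6$. Thus $v\hat w_6$ is detected by $h_{20}h_{21}^2$, which is not a boundary by Lemma~\ref{adams}(1). Since $vw_6=0$, we have $v\hat w_6=\iota z$ with $z\in M_{12}=\F\{x_{12},v^6y_0\}$. The AF of $\iota z$ is $3$, so $z$ involves $x_{12}$. Applying $K$ gives $vx_{30}=\kb x_{12}$.

\emph{Stem 17.} The only monomials in stem $14$ of filtration at least $5$ are $h_{20}^4h_{30}$ and $h_{20}^7$. Neither is a boundary, because $v^4\hat y$ and $\iota(v^7y_0)$ have AF at least $5$ and generate a group of order at least $4$. Hence $h_{21}^3$ is a permanent cycle, detecting some $\omega\in\pi_{15}W$. Then $v\omega$ is detected by $h_{20}h_{21}^3$, which is not a boundary. Since $M_{13}=0$ and $M_{17}=\F\{x_{17}\}$, we conclude that $\pi_{17}W$ has order $2$, and that its generator $v\omega$ has AF exactly $4$.

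The class $v^3\hat x_7\in\pi_{17}W$ has AF at least $5$, so it is zero. Applying $K$ gives $vx_{35}=v^3x_{31}=0$. Moreover, $v^2\hat x_7$ lifts the generator $w_{11}$ of $M_{11}$. So $\pi_{15}W$ is generated by $\iota x_{15}$ and $v^2\hat x_7$. As $v\omega\ne0$ and $v^3\hat x_7=0$, we get $vx_{15}\ne0$, that is, $vx_{15}=x_{17}$.

\emph{Stem 22.} The class $v^3\hat x_{12}$ has AF at least $6$. Since $v^3x_{12}=0$, it equals $\iota z$ for some $z\in M_{22}=\F\{\kb y_2,v^{11}y_0\}$. The class $\iota(\kb y_2)$ has AF exactly $5$, because $h_{20}h_{21}^4$ is not a boundary. So $z$ is a multiple of $v^{11}y_0$, and $v^3x_{36}=\kb z=0$. But $v^3x_{36}=\kb vx_{20}$ by Lemma~\ref{dual}, and $\kb$ is injective on $\Gamma_{22}$. Hence $vx_{20}=0$.
\end{proof}

\subsection{The remaining products}

\begin{corollary}\label{open}
We have $vx_{116}=\kb^2y_{78}$, $vx_{131}=\kb^2x_{93}$ and $vx_{141}=\kb^3x_{83}$.
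\end{corollary}
\begin{proof}
Since $Dv\,x_{35}=0$, the class $vx_{116}$ lies in the line of $\Gamma_{118}$ orthogonal to $\kb x_{35}$. This line is spanned by $\kb^2y_{78}$, as $\kb^2x_{35}=0$. The product is non-zero because
\[\langle vx_{116},\kb^2x_{15}\rangle=\langle\kb^2x_{116},x_{17}\rangle=1.\]
Likewise, $Dv\,x_{20}=0$ puts $vx_{131}$ in the line of $\Gamma_{133}$ orthogonal to $\kb x_{20}$. This line is spanned by $\kb^2x_{93}$, as $\kb^3x_{20}=0$. The product is non-zero because $\langle vx_{131},\kb^2y_0\rangle=\langle x_{131},\kb^2y_2\rangle=1$. The last formula is dual to $vx_{30}\neq0$.
\end{proof}

\begin{proposition}\label{type}
We have $vx_{83}=t\kb^4x_5$ and, for a suitable choice of $x_{68}$, $vx_{68}=t\kb^2x_{30}$.
\end{proposition}
\begin{proof}
The group $\Gamma_{70}$ has basis $\kb^2x_{30}$ and $\kb^2y_{30}=v\kb^2y_{28}$. After adding $\kb^2y_{28}$ to $x_{68}$ if necessary, we have $vx_{68}=t(v)\kb^2x_{30}$, where $t(v)$ is the rank of $v\colon\Gamma_{88}\to\Gamma_{90}$. By duality, $vx_{83}=t(Dv)\kb^4x_5$. For maps of type I there is an exotic extension $v_1a[68,2]=\kb^2a[30,2]$ by \cite[\S6.4]{BBPX}, so $t(v)=1$ for these four maps. As $D$ preserves type, it suffices to show that exactly four of the eight maps kill $x_{83}$.

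Regard $x_5$ as an element of $\pi_5Y\cong M_5$, and let $\alpha=x_5\circ qp\colon\Sigma^2Y\to Y$. This map is zero in $K(1)$-homology, so $v\mt v+\alpha$ is an involution on the set of $v_1$-self maps. It is enough to prove that $\alpha x_{83}\ne0$.

We have $\pi_{83}tmf=0$, and $\eta\colon\pi_{81}tmf\to\pi_{82}tmf$ is bijective. So $tmf_{83}C_\eta=0$, and $tmf_{82}C_\eta$ injects into $\pi_{80}tmf$. The cofiber sequence $C_\eta\to Y\to\Sigma C_\eta$ then shows that $q_*p_*x_{83}$ is a non-zero torsion element of $\pi_{80}tmf$. The only such element is $\kb^4$. Hence $\alpha x_{83}=\kb^4x_5\ne0$.
\end{proof}

This completes the proof of parts (1) and (2) of Theorem~\ref{structure}. Iterating those formulas gives the following.

\begin{corollary}\label{exponent}
We have $v^4\Gamma=0$, while $v^3x_5=w_{11}\ne0$.\qed
\end{corollary}

\section{$tmf_*Y$: The multiplications by $\nu$, $\eta$, $\epsilon$ and $c_4$}\label{secrest}

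\subsection{Multiplication by $\nu$ and $\eta$}

\begin{proposition}\label{nu}
Part (3) of Theorem~\ref{structure} holds for suitable $x_{113}$ and $y_{150}$.
\end{proposition}
\begin{proof}
Since $\kb\nu=0$, multiplication by $\nu$ kills $\kb M$, which contains the $w_{48m+26}$, and takes values in the part of $\Gamma$ killed by $\kb$. Let $g$ be one of the eight generators $y_n$, an $x_n$, or one of the other $w_n$. By Table~\ref{tab}, $\Gamma_{|g|+3}$ has a non-zero element killed by $\kb$ exactly when $g$ is a source in (3). By \eqref{socle}, outside stem $153$ we need only show that these products are non-zero.

The products whose stated value is some $w_n$ are non-zero on the $E_\infty$-page. The products $\nu w_{155}$ and $\nu w_{165}$ are dual to $\nu x_{15}$ and $\nu x_5$. The remaining sources are
\begin{gather*}
y_{26},\ y_{52},\ y_{98},\ y_{124},\ y_{150},\qquad w_{54},\ w_{102},\ w_{150},\\
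x_{31},\ x_{36},\ x_{41},\ x_{57},\ x_{62},\ x_{67},\ x_{103},\ x_{108},\ x_{113},\ x_{129},\ x_{134},\ x_{139}.
\end{gather*}
Each is detected by a class $\bar g$ of the form allowed in Proposition~\ref{crit}. In each case $\Delta\bar g$ does not survive to $E_\infty$, by Theorem~\ref{input}(c). Therefore $\nu g\ne0$.

The same argument applies to $y_{150}+w_{150}$, so $\nu$ maps $\F\{y_{150},w_{150}\}$ isomorphically onto $\Gamma_{153}$. The class $\nu w_{150}$ is orthogonal to $\kb y_0$, whereas $\kb^3x_{93}$ is orthogonal to $x_{20}$. So these two classes are different. After adding $\kb x_{93}$ to $x_{113}$ and $w_{150}$ to $y_{150}$ if necessary, we get $\nu w_{150}=\kb^2x_{113}$ and $\nu y_{150}=\kb^3x_{93}$.

Finally, $v$ kills each $\nu y_n$ by part (2), so $\nu v^my_n=0$ for $m\ge1$.
\end{proof}

\begin{remark}
The differentials behind the first four extensions of Theorem~\ref{main}(4) are
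\begin{gather*}
d_9(\Delta a_{31})=\kb^2a_{14},\qquad d_9(\Delta a_{36})=\kb^2a_{19},\\
d_{19}(\Delta a_{134})=\kb^5a_{57},\qquad d_{19}(\Delta a_{139})=\kb^5a_{62}.
\end{gather*}
\end{remark}

\begin{proposition}
Part (4) of Theorem~\ref{structure} holds.
\end{proposition}
\begin{proof}
For every $z\in M$ we have $\eta z=\nu\, i_*p_*z$; see \cite[\S2.5]{BBPX}. So $\eta M\subset\nu M$, and $\eta$ kills $\kb M$. It also kills $\nu M$. Consider the eight generators $y_n$, together with those $x_n$ and $w_n$ that are not multiples of $v$ or $\nu$. By part (3), the only ones with $\nu M\neq0$ in the next stem are the eight sources in (4).

The products in the first row of (4) follow from the $E_2$-page and \eqref{socle}. Each product in the second row pairs non-trivially with the source above it. For instance, $\langle\eta w_{56},x_{116}\rangle=\langle w_{56},w_{117}\rangle=1$ by Lemma~\ref{sums}; the other three cases involve groups of order $2$. So these products are non-zero, and \eqref{socle} identifies all but $\eta w_{152}$. That class is orthogonal to $\kb y_0$, hence equals $\nu w_{150}$. All eight values are killed by $v$, so $\eta$ vanishes on $vM$.
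\end{proof}

\subsection{Multiplication by $\epsilon$ and $c_4$}
Call the eight $y_n$, the $x_n$ and the $w_n$ \emph{the generators}. They generate $M$ over $\F[v,\kb,\Delta^8]$. Note that $\Gamma_8=\F\{w_8\}$, and that $p_*w_8=j\nu^2$ is non-zero and has AF $2$.

\begin{proposition}\label{eps}
The element $\epsilon$ acts as zero on $M$.
\end{proposition}
\begin{proof}
We have $\epsilon y_0\in\Gamma_8$ and $p_*\epsilon y_0=0$, so $\epsilon y_0=0$. Hence $j\epsilon$ is divisible by $\eta$ in $tmf_*V(0)$. Every $z\in M$ extends over $V(0)$, since $2z=0$. It follows that $\epsilon M\subset\eta M$. Now $\eta M$ lies in stems $6,21,57,69,105,117,153,168$ modulo $192$, and no generator lies eight stems below any of these.
\end{proof}

The two classes in $\pi_8tmf$ detected by $c_4$ differ by $\epsilon$, so they act in the same way on $M$. We let $c_4$ denote the one with AF $4$.

\begin{proposition}\label{c4}
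For all $z\in M$, we have $c_4z=v^4z$.
\end{proposition}
\begin{proof}
The map $\varphi=c_4-v^4\colon\Sigma^8Y\to N$ has AF at least $4$. Its restriction to the bottom cell lies in $\Gamma_8$. It is therefore zero, as $w_8$ has AF at most $2$. Since $M_9=\F\{x_9\}$, the composite $\varphi i$ is $0$ or $x_9\circ q$.

We claim that $\iota x_9\circ q\in\pi_8(W\wedge DV(0))$ has AF exactly $3$. The class $\iota x_5$ is non-zero, so it is detected by $h_{21}$, and $\iota x_9$ is detected by $h_{20}^2h_{21}$. The coaction of $B$ on $H_*DV(0)$ is trivial, so the Adams $E_2$-page of $W\wedge DV(0)$ is $\F[h_{20},h_{21},h_{30}]\otimes H_*DV(0)$. In stem $9$ it starts in filtration $2$. So $h_{20}^2h_{21}$ on the bottom cell is not a boundary, which proves the claim. Thus $\varphi i=0$.

Hence $\varphi=\psi p$ for some $\psi\colon\Sigma^{10}V(0)\to N$. Since $M_{10}=\F\{v^5y_0\}$ and $M_{11}=\F\{\nu^2x_5\}$, we can write $\psi=\lambda v^5i+\mu\,\nu^2x_5\circ q$ with $\lambda,\mu\in\{0,1\}$. For $z\in M$, the class $i_*p_*z$ lies in $\Gamma$ by Theorem~\ref{input}(a), so $v^5$ kills it by Corollary~\ref{exponent}. Therefore
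\[\varphi z=\mu\,\theta\nu^2x_5,\qquad\text{where }\theta=q_*p_*z\in\pi_{|z|-3}tmf\text{ and }2\theta=0.\]

As $\varphi$ commutes with $v$, $\kb$ and $\Delta^8$, we may assume that $z$ is a generator. By part (3) of Theorem~\ref{structure}, $\nu^2M$ lies in stems
\[6,\ 11,\ 21,\ 26,\ 57,\ 74,\ 105,\ 122,\ 153,\ 158,\ 168\pmod{192}.\]
The only generators eight stems below these have $|z|=3,18,66,114$ or $150$. In the first case $\theta=0$. In the next three, $\theta$ lies in $\pi_{15}tmf$, $\pi_{63}tmf$ or $\pi_{111}tmf$, which consist of multiples of $\eta$, so $\theta\nu=0$. In the last, $\theta\in\pi_{147}tmf\cong\Z/8$ is divisible by $2$, so $\theta x_5=0$. Thus $\varphi z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Theorem~\ref{structure} and Proposition~\ref{eps}. The modules for $t=0$ and $t=1$ are distinguished by the action of $v$ on $M_{83}$. Part (2) is Proposition~\ref{c4} and Corollary~\ref{exponent}. Parts (3) and (4) follow from Corollary~\ref{open} and Proposition~\ref{nu}. In each case Theorem~\ref{structure} shows that no class of higher filtration has a product detected by the same target, as the definition of an exotic extension in \cite[\S2.5]{BBPX} requires.
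\end{proof}

\end{document}
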